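\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\alt}{Alt}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\subjclass{20F05, 20D10}
\title[Invariable generation by prime-power parts]{Invariable generation of soluble groups\\ by prime-power parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Detomi and Lucchini proved that if a finite soluble group is invariably generated by elements of pairwise coprime orders, then it is invariably generated by the prime-power parts of these elements. We give a short elementary proof, based on taking the centroid of an orbit of an affine map. The proof also shows that the coprimality hypothesis is unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

All groups in this note are finite. A subset of a group $G$ \emph{invariably generates} $G$ if it generates $G$ whenever each of its elements is replaced by an arbitrary conjugate \cite{dixon,KLS}. Equivalently, no maximal subgroup of $G$ contains a conjugate of every element of the subset. In the terminology of \cite{DL}, an invariable generating set whose elements have pairwise coprime orders is a \emph{CIG-set}, and it is a \emph{PCIG-set} if these orders are also prime powers. A group possessing such a set is called CIG or PCIG, respectively.

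Detomi and Lucchini showed that the two properties differ in general but agree for soluble groups. More precisely, their main result \cite[Theorem 1]{DL} says that in a soluble group one obtains a PCIG-set by splitting the elements of any CIG-set into their prime-power parts. We prove this in the following stronger form, in which nothing is assumed about the orders of the generators.

\begin{thm}\label{main}
Suppose that $\{g_1,\dots,g_d\}$ invariably generates a finite soluble group $G$. Factorize each $g_i$ as $x_{i,1}\cdots x_{i,u_i}$, the factors being powers of $g_i$ whose orders are powers of distinct primes. Then $G$ is invariably generated by
$$X=\{x_{i,j}\mid 1\leq i\leq d,\ 1\leq j\leq u_i\}.$$
\end{thm}

When $|g_1|,\dots,|g_d|$ are pairwise coprime, this is exactly \cite[Theorem 1]{DL}.

The proof in \cite{DL}, the only earlier one known to us, is an induction on $|G|$. It uses Gasch\"utz's theory of crowns to pass to semidirect products $V^u\rtimes H$, with $V$ a faithful irreducible $H$-module. It then applies a linear independence criterion for the invariable generation of these groups \cite[Propositions 7--9]{DL}, which depends on the vanishing of $\mathrm{H}^1(H,V)$ and on a description of the derivations of $V^{u-1}\rtimes H$. Coprimality serves to conjugate all generators but one into $H$. Crowns and the criterion of \cite{DL} are also the main tools for soluble groups in the later work of Garzoni and Lucchini \cite{GL}.

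Our proof needs no induction, crowns or cohomology. We consider one maximal subgroup and one generator at a time, and show that an element has a conjugate in a maximal subgroup of $p$-power index as soon as its $p$-part does (Lemma \ref{key}). The only structural fact we quote is that a minimal normal subgroup of a soluble group is elementary abelian.

The ingredients are classical. The description of invariable generation by maximal subgroups is standard (see \cite[Section 2]{KLS}), and the affine structure of a primitive soluble group goes back to Galois. Finding a fixed point by averaging is the familiar device behind Maschke's theorem and behind the injectivity of restriction to a Sylow subgroup in cohomology \cite[Chapter III, Section 10]{brown}. Fixed-point-free elements of prime-power order in affine groups were studied by Burness and Tong-Viet \cite[Section 5]{BT}. The contribution of this note is the observation that averaging alone gives Theorem \ref{main}.

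The same lemma characterizes the soluble CIG groups by a covering condition.

\begin{cor}\label{cover}
For a finite soluble group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is PCIG;
\item $G$ is CIG;
\item there is no prime $p$ for which $G$ is the union of its maximal subgroups of $p$-power index.
\end{enumerate}
\end{cor}

Section \ref{parts} contains the whole proof of Theorem \ref{main}. Corollary \ref{cover} is proved in Section \ref{cig}, and in Section \ref{further} we discuss what remains true for insoluble groups.

\section{Maximal subgroups and prime-power parts}\label{parts}

\noindent{\bf Notation:} An element $g$ of a group is, in a unique way, the product of a $p$-element and a $p'$-element that are powers of $g$. The first factor is the \emph{$p$-part} of $g$. It generates the Sylow $p$-subgroup of $\langle g\rangle$, and homomorphisms map $p$-parts to $p$-parts. In Theorem \ref{main}, the $p$-part of $g_i$ is either trivial or one of the $x_{i,j}$.

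\begin{lemma}\label{key}
Let $M$ be a maximal subgroup of a soluble group $G$. Then $|G:M|$ is a power of a prime $p$, and if the $p$-part of an element $g\in G$ has a conjugate in $M$, then so does $g$.
\end{lemma}

\begin{proof}
An element has a conjugate in $M$ if and only if it fixes a point in the action of $G$ on the right cosets of $M$. Factoring out the kernel, we may assume that this action is faithful, so that $M$ contains no nontrivial normal subgroup of $G$. Let $V$ be a minimal normal subgroup of $G$; it is an elementary abelian $p$-group for some prime $p$. Then $G=MV$ by maximality, and $M\cap V=1$ because this intersection is normalized by both $M$ and $V$. Thus $|G:M|=|V|$, and we may identify the coset $Mv$ with the vector $v\in V$. Write $g=hw$ with $h\in M$ and $w\in V$. Since $Mvhw=Mv^hw$, the element $g$ acts on $V$, in additive notation, as the affine map
$$v\mapsto v^h+w.$$

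Suppose that the $p$-part of $g$ fixes a point, and let $\Delta\subseteq V$ be the $\langle g\rangle$-orbit of this point. Its stabilizer contains the Sylow $p$-subgroup of $\langle g\rangle$, so $|\Delta|$ is prime to $p$ and we can form the centroid
$$c=\frac{1}{|\Delta|}\sum_{v\in\Delta}v.$$
As $g$ permutes $\Delta$, we have
$$c^h+w=\frac{1}{|\Delta|}\sum_{v\in\Delta}(v^h+w)=c.$$
Hence $g$ fixes $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that a maximal subgroup $M$ contains a conjugate of every element of $X$, and let $p$ be the prime dividing $|G:M|$. The $p$-part of each $g_i$ belongs to $X\cup\{1\}$, so it has a conjugate in $M$. By Lemma \ref{key}, each $g_i$ has a conjugate in $M$. This is impossible, since $\{g_1,\dots,g_d\}$ invariably generates $G$.
\end{proof}

\section{Soluble CIG and PCIG groups}\label{cig}

\begin{proof}[Proof of Corollary \ref{cover}]
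We may assume $G\neq 1$. For a prime $p$, let $U_p$ be the union of the maximal subgroups of $p$-power index. This set is closed under conjugation. It is clear that (1) implies (2).

Assume (2), let $\{g_1,\dots,g_d\}$ be a CIG-set and fix a prime $p$. After reordering, $g_2,\dots,g_d$ have trivial $p$-part. By Lemma \ref{key}, every maximal subgroup of $p$-power index contains a conjugate of each of them, and so it cannot contain $g_1$. Thus $g_1\notin U_p$, and (3) holds.

Assume (3). For each prime $p$ dividing $|G|$, choose an element outside $U_p$ and let $z_p$ be its $p$-part. By Lemma \ref{key}, $z_p\notin U_p$. Any maximal subgroup has $p$-power index for one of these primes $p$, and then it contains no conjugate of $z_p$. Hence the elements $z_p$ form a PCIG-set.
\end{proof}

\section{Insoluble groups and an example}\label{further}

For an arbitrary group, the conclusion of Theorem \ref{main} can be tested modulo any soluble normal subgroup.

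\begin{prop}\label{relative}
Let $N$ be a soluble normal subgroup of a group $G$. Suppose that $\{g_1,\dots,g_d\}$ invariably generates $G$, and define $X$ as in Theorem \ref{main}. If the image of $X$ invariably generates $G/N$, then $X$ invariably generates $G$.
\end{prop}

\begin{proof}
Suppose that a maximal subgroup $M$ contains a conjugate of every element of $X$. The hypothesis on $G/N$ gives $N\not\leq M$. So, in the permutation group induced by $G$ on the cosets of $M$, the image of $N$ is a nontrivial soluble normal subgroup, and it contains an elementary abelian minimal normal subgroup $V$ of that group. In the proof of Lemma \ref{key}, solubility was used only to provide such a $V$. The conclusion of the lemma therefore holds for $M$, and as before $M$ contains a conjugate of every $g_i$, a contradiction.
\end{proof}

\noindent{\bf Example.} Solubility cannot be omitted from Theorem \ref{main}, even for CIG-sets. The following pair is taken from the proof of \cite[Proposition 6]{DL}. In $\sym(7)$ let
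$$a=(1,2,3,4,5),\qquad b=(1,2,3)(4,5,6,7).$$
A nonempty proper invariant subset has size $1$, $2$, $5$ or $6$ for $a$, and size $3$ or $4$ for $b$. Hence a conjugate of $a$ and a conjugate of $b$ always generate a transitive group, which is primitive because its degree is prime. This group contains a $3$-cycle, so it contains $\alt(7)$ by Jordan's theorem, and it also contains an odd permutation. Thus $\{a,b\}$ is a CIG-set of $\sym(7)$. However, each of the prime-power parts $a$, $(1,2,3)$ and $(4,5,6,7)$ fixes a point, so all three have conjugates in $\sym(6)$.

\end{document}
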